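\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\Hb}{\mathcal H_\beta(T)}
\newcommand{\N}{\mathcal N}
\newcommand{\1}{\mathbf 1}
\newcommand{\bb}{\bar\beta}
\renewcommand{\phi}{\varphi}

\title{Minimax rates and a phase transition for sparse covariance matrices in high-dimensional deconvolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $p$-dimensional normal vector with sparse covariance matrix is observed $n$ times under additive noise. The noise is only known to have a characteristic function that decays no faster than $\exp(-T|u|_\beta^\beta)$, with $\beta<2$. Belomestny, Trabs and Tsybakov bounded the Frobenius risk over $\ell_q$-balls and matched their bound for $q=0$ and $O(p)$ non-zero entries. We show that the general answer changes at $\beta=1$. For $\beta\le1$ and large $p$, their bound is optimal for every $q\in[0,2)$ and at every sparsity level that permits consistent estimation. For $\beta>1$ it is suboptimal outside the case that they treated. We construct a faster estimator and prove that it is optimal for all $q$ and all sparsity levels when the spectral norm is bounded. For $q=0$ and $\beta\le1$ we also find the exact dependence on the dimension, up to the dense case. The lower bounds use Gaussian mixtures built on locally sparse graphs and rounded at random to a lattice.
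\end{abstract}

\section{Introduction}

When the dimension of the data exceeds the sample size, a covariance matrix can be recovered only under structural assumptions, and sparsity is the most common of these. For direct observations the problem is well understood. Thresholding was analysed by Bickel and Levina \cite{BL} and El Karoui \cite{EK}, and minimax rates were obtained by Cai and Zhou \cite{CZ} and Rigollet and Tsybakov \cite{RT}. Much less is known when the data carry noise with an unknown distribution.

We observe
\[
Y_j=X_j+\varepsilon_j,\qquad j=1,\dots,n,
\]
where the $X_j$ are i.i.d.\ $\N(0,\Sigma)$ in $\R^p$ and the errors $\varepsilon_j$ are i.i.d.\ and independent of the $X_j$. The characteristic function $\psi$ of the errors and the matrix $\Sigma$ belong to
\begin{align*}
\Hb&=\{\psi:\ -\log|\psi(u)|\le T(1+|u|_\beta^\beta)\text{ for all }u\in\R^p\},&&\beta\in(0,2),\\
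\G_q(S,R)&=\{\Sigma>0:\ |\Sigma|_q^q\le S,\ |\Sigma|_\infty\le R\},&&q\in[0,2).
\end{align*}
For $p=1$, logarithmic rates in such models were established by Matias \cite{Ma} and Butucea and Matias \cite{BM}. The high-dimensional problem was posed by Belomestny, Trabs and Tsybakov \cite{BTT}, who built on the spectral method of \cite{BT}. Their thresholding estimator satisfies, with high probability,
\begin{equation}\label{eq:btt}
\|\hat\Sigma-\Sigma\|^2\le CS\tau^{2-q},\qquad \tau=TR^{1-\beta/2}\Big(\log\frac n{\log(ep)}\Big)^{-1+\beta/2}.
\end{equation}
They proved a corresponding lower bound for $q=0$ and $S\asymp p$, with $\log n$ in place of $\log(n/\log(ep))$; see \cite[Theorems 5 and 6]{BTT}. We know of no later improvement of either bound. Recent work on finite Gaussian mixtures with unknown covariance \cite{Bui} and on mean-shift contamination \cite{DIKL} concerns different models. Three questions remain:
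\begin{enumerate}
\item Is \eqref{eq:btt} optimal for $q>0$?
\item Is it optimal when $S$ is much larger than $p$?
\item Which logarithm is the right one when $p$ is extremely large?
\end{enumerate}

The answers to the first two questions depend on whether $\beta$ exceeds $1$. Put $\bb=\beta\vee1$ and $\alpha=1-1/\bb\in[0,1/2)$, and define
\begin{equation}\label{eq:rho}
\rho^2(\tau)=S(\tau s^{-\alpha})^{2-q}=p\tau^2s^{1-2\alpha},\qquad s=\Big(\frac S{p\tau^q}\Big)^{1/(1-q\alpha)}.
\end{equation}
For $\beta\le1$ this is the rate in \eqref{eq:btt}. For $\beta>1$ it is smaller; for instance, $q=0$ gives $p\tau^2(S/p)^{2/\beta-1}$ instead of $S\tau^2$. We also use the classes
\[
\G_q^b(S,R)=\{\Sigma\in\G_q(S,R):\ \langle u,\Sigma u\rangle\le R|u|_b^2\text{ for all }u\in\R^p\},\qquad b\in[1,2].
\]
They decrease in $b$. The class $\G_q^1$ equals $\G_q$, and $\G_q^2$ consists of the matrices in $\G_q$ with spectral norm at most $R$.

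Let $(\log n)^7\le p\le\exp(n^{1-\delta})$ and $S\ge2pR^q$. Our main result, Corollary~\ref{cor:main}, states the following.
\begin{itemize}
\item For all $\beta$ and $q$, the minimax rate on $\G_q^{\bb}$ is $\rho(\tau)$ as long as $\rho^2(\tau)=O(p)$. This range contains every case in which the normalized loss $p^{-1/2}\|\hat\Sigma-\Sigma\|$ can tend to zero. For $\beta\le1$ the class is exactly that of \cite{BTT}.
\item On $\G_q^2$ the minimax rate is $\rho(\tau)\wedge\sqrt p$ for all $\beta$, $q$ and $S$.
\item For $\beta>1$, the bound \eqref{eq:btt} is not optimal on $\G_q$ itself as soon as $q>0$ or $S/p\to\infty$. If $S\asymp p$ and $2q\alpha\le1$, the minimax rate on $\G_q$ is again $\rho(\tau)$.
\end{itemize}
Theorem~\ref{thm:zero} answers the third question for $q=0$ and $\beta\le1$. For all $2p\le S\le p^2$ the right logarithm is $\log(n/\log(ep^2/S))$. For $\beta>1$ we do not determine the rate on the unrestricted class $\G_q$ in general. Section~\ref{sec:disc} describes what remains open.

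The gain for $\beta>1$ has a simple source. A frequency spread over $k$ coordinates, each of size $k^{-1/\beta}$, costs as much in the definition of $\Hb$ as a single unit coordinate. A signed sum of $k$ entries of a row of $\Sigma$ can therefore be estimated with error $\tau k^{1/\beta}$ rather than $\tau k$.

For the lower bounds we keep the principle, used in \cite{JR,BTT}, that the noise may imitate a normal law at low frequencies. Instead of perturbing stable laws, we construct a Gaussian mixture that hides a whole sparse matrix exactly. Randomized rounding and a rare contamination then bring its characteristic function into $\Hb$.

Section~\ref{sec:spec} introduces the spectral statistics and Section~\ref{sec:thres} the estimators of $\Sigma$. Section~\ref{sec:minimax} contains the minimax results, which are discussed in Section~\ref{sec:disc}. The lower bounds are proved in Section~\ref{sec:proofs}.

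\medskip
\emph{Notation:} For a vector or a matrix, $|\cdot|_q$ is the entrywise $\ell_q$-norm, and $|\cdot|=|\cdot|_2$. Both $|\cdot|_0$ and $|\cdot|_0^0$ count the non-zero entries. We write $\|\cdot\|$ for the Frobenius norm, $\|\cdot\|_\infty$ for the spectral norm, $e_i$ for the standard basis vectors and $\sigma_{ij}$ for the entries of $\Sigma$. The law of the sample is $\P_{\Sigma,\psi}$. Unless stated otherwise, $c,C,C_1,\dots$ are positive constants that depend only on $\beta$.

\section{Spectral estimators of row sums}\label{sec:spec}

The characteristic function of $Y_j$ and its empirical version are
\[
\phi(u)=e^{-\langle u,\Sigma u\rangle/2}\psi(u),\qquad \phi_n(u)=\frac1n\sum_{j=1}^ne^{i\langle u,Y_j\rangle}.
\]
For a number $\ell\in[1,n)$ set
\begin{equation}\label{eq:par}
L=\log(n/\ell),\qquad U=\sqrt{L/R},\qquad \tau=TU^{\beta-2}.
\end{equation}
Except in Theorem~\ref{thm:zero} we take $\ell=\log(ep)$, which gives the $\tau$ of \eqref{eq:btt}. We assume
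\begin{equation}\label{eq:C}
U\ge1,\qquad TU^\beta\ge1,\qquad \tau\le R/80.
\end{equation}
Up to constants, these are the conditions of \cite[Theorem 5]{BTT}. For fixed $R$ and $T$ they hold once $n/\ell$ is large. Since $TU^\beta=L\tau/R$, they imply $L\ge80$ and $R/\tau\le L$.

Fix $b\in[1,\bb]$. The main case is $b=\bb$, while $b=1$ serves for the unrestricted class. Put
\[
U_k=Uk^{1/\bb-1/b},\qquad \alpha_b=\alpha-(2-\beta)(1/b-1/\bb)\in[0,\alpha].
\]
If $\beta\le1$, let $K=1$. Otherwise let $K$ be the largest integer $k\le e^{L/4}$ with $U_k\ge1\vee T^{-1/\beta}$. Define
\[
\lambda_k=100\,\tau\,(k\wedge K)^{-\alpha_b},\qquad k\ge1.
\]
For $i\le p$ and $v\in\{-1,0,1\}^p$ with $k=|v|_0\in[1,K]$, consider the frequencies
\[
u^\pm=\frac{U_k}4\big(e_i\pm k^{-1/\bb}v\big).
\]
Call the pair $(i,v)$ \emph{active} if $|\phi_n(u^+)|\wedge|\phi_n(u^-)|\ge e^{-L/4}/2$. For an active pair set
\[
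\hat\sigma_i(v)=\frac{8k^{1/\bb}}{U_k^2}\log\frac{|\phi_n(u^-)|}{|\phi_n(u^+)|},
\]
and otherwise set $\hat\sigma_i(v)=0$. For $k=1$ this is a polarized form of the spectral estimator of \cite{BTT}.

\begin{thm}\label{thm:conc}
Let $|\Sigma|_\infty\le R$ and $\psi\in\Hb$, and assume \eqref{eq:C}. There is an event $\mathcal A$ of probability at least $1-\delta_n$, where $\delta_n=\exp(-\sqrt{n\log(ep)}/70)$, on which the following holds for all pairs $(i,v)$ with $k=|v|_0\in[1,K]$.
\begin{enumerate}
\item[(a)] If $(i,v)$ is active, then $|\hat\sigma_i(v)-\langle\Sigma e_i,v\rangle|\le k\lambda_k/2$.
\item[(b)] If $\langle v,\Sigma v\rangle\le2Rk^{2/b}$, then $(i,v)$ is active.
\end{enumerate}
\end{thm}

\begin{proof}
Hoeffding's inequality for the real and imaginary parts gives, for each $u$,
\begin{equation}\label{eq:hoef}
\P\big(|\phi_n(u)-\phi(u)|>e^{-L/4}/4\big)\le4\exp(-\ell e^{L/2}/64).
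\end{equation}
Let $\mathcal A$ be the event that $|\phi_n-\phi|\le e^{-L/4}/4$ at all the frequencies $u^\pm$. There are at most $2p(2p)^K$ of them, and $8p(2p)^K\le e^{(K+3)\ell}$. As $K\le e^{L/4}$ and $L\ge80$, we get $\P(\mathcal A^c)\le\exp(-\ell e^{L/2}/70)=\delta_n$.

We have $|e_i\pm k^{-1/\bb}v|_\beta^\beta\le4$ and $U_k\ge1$. Hence $0\le-\log|\psi(u^\pm)|\le5TU_k^\beta$. Moreover,
\[
\log\frac{|\phi(u^-)|}{|\phi(u^+)|}=\frac{U_k^2}{8k^{1/\bb}}\langle\Sigma e_i,v\rangle+\log\frac{|\psi(u^-)|}{|\psi(u^+)|}.
\]
On $\mathcal A$, an active pair satisfies $|\phi(u^\pm)|/|\phi_n(u^\pm)|\in[1/2,3/2]$. Since $TU_k^\beta\ge1$, the error in (a) is at most
\[
8k^{1/\bb}U_k^{-2}\big(5TU_k^\beta+\log3\big)\le50\,TU_k^{\beta-2}k^{1/\bb}=k\lambda_k/2.
\]
Under the hypothesis of (b),
\[
\frac12\langle u^\pm,\Sigma u^\pm\rangle\le\frac{U_k^2}{32}\Big(\sqrt R+\sqrt{2R}\,\frac U{U_k}\Big)^2\le\frac{3L}{16}.
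\]
Also $5TU_k^\beta\le5TU^\beta\le L/16$. Thus $|\phi(u^\pm)|\ge e^{-L/4}$, and the pair is active on $\mathcal A$.
\end{proof}

\section{Thresholding}\label{sec:thres}

Theorem~\ref{thm:conc} provides a confidence set for the $i$th column of $\Sigma$,
\[
\mathcal C_i=\big\{x\in\R^p:\ |\langle x,v\rangle-\hat\sigma_i(v)|\le|v|_0\lambda_{|v|_0}/2\text{ for all active }(i,v)\big\}.
\]
Choose $\tilde\theta_i\in\mathcal C_i$, or $\tilde\theta_i=0$ if this set is empty. Let
\[
\hat\theta_i\in\operatorname*{arg\,min}_{\theta\in\R^p}\big\{|\theta-\tilde\theta_i|^2+4\Lambda(|\theta|_0)\big\},\qquad\Lambda(k)=\sum_{j=1}^k\lambda_j^2.
\]
This keeps the largest coordinates of $\tilde\theta_i$ and uses a threshold that decreases with the rank, as in \cite{BiM,ABDJ}. Our estimator $\hat\Sigma$ is the symmetric part of the matrix with columns $\hat\theta_i$. It does not depend on $q$ or $S$. For $\beta\le1$ one may take $\tilde\theta_i=(\hat\sigma_i(e_j))_j$, and the procedure is then ordinary hard thresholding.

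\begin{thm}\label{thm:oracle}
Assume \eqref{eq:C}, $\psi\in\Hb$, and $\langle u,\Sigma u\rangle\le R|u|_b^2$ for all $u$. With probability at least $1-\delta_n$,
\[
\|\hat\Sigma-\Sigma\|^2\le\min_{A\in\R^{p\times p}}\Big\{3\|A-\Sigma\|^2+C\tau^2\big(p^{2\alpha_b}|A|_0^{1-2\alpha_b}+K^{-2\alpha_b}|A|_0\big)\Big\}.
\]
\end{thm}

\begin{proof}
On $\mathcal A$ all pairs are active and $\sigma:=\Sigma e_i\in\mathcal C_i$. So $\xi=\tilde\theta_i-\sigma$ satisfies $\langle\xi,v\rangle\le k\lambda_k$ whenever $k=|v|_0\le K$. Take for $v$ the signs of the $k$ largest coordinates of $\xi$. This shows that the $k$th largest of the $|\xi_j|$ is at most $\lambda_k$ for $k\le K$, and hence for all $k$.

Let $\theta=Ae_i$, $k=|\theta|_0$ and $\hat k=|\hat\theta_i|_0$. The definition of $\hat\theta_i$ gives
\[
|\hat\theta_i-\sigma|^2\le|\theta-\sigma|^2+2\langle\xi,\hat\theta_i-\theta\rangle+4\Lambda(k)-4\Lambda(\hat k).
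\]
The vector $\hat\theta_i-\theta$ has at most $k+\hat k$ non-zero entries, and $\Lambda$ is subadditive. Therefore
\[
2\langle\xi,\hat\theta_i-\theta\rangle\le4\Lambda(k)+4\Lambda(\hat k)+\tfrac12|\hat\theta_i-\sigma|^2+\tfrac12|\theta-\sigma|^2,
\]
and so $|\hat\theta_i-\sigma|^2\le3|\theta-\sigma|^2+16\Lambda(k)$. Since $\alpha_b\le\alpha<1/2$, we have
\[
\Lambda(k)\le C\tau^2\big(k^{1-2\alpha_b}+K^{-2\alpha_b}k\big).
\]
Now sum over $i$ and use the concavity of $k\mapsto k^{1-2\alpha_b}$. Symmetrization does not increase the error.
\end{proof}

\begin{cor}\label{cor:up}
Assume \eqref{eq:C} and let $s_b=(S/(p\tau^q))^{1/(1-q\alpha_b)}$. For all $\Sigma\in\G_q^b(S,R)$ and $\psi\in\Hb$, with probability at least $1-\delta_n$,
\[
\|\hat\Sigma-\Sigma\|^2\le CS\big(\tau(s_b\wedge K)^{-\alpha_b}\big)^{2-q}.
\]
\end{cor}

\begin{proof}
Let $a_0=\tau s_b^{-\alpha_b}$ and $a=\tau(s_b\wedge K)^{-\alpha_b}\ge a_0$. Let $A$ retain the entries of $\Sigma$ that exceed $a$ in modulus. Then $\|A-\Sigma\|^2\le Sa^{2-q}$ and $|A|_0\le Sa^{-q}\le Sa_0^{-q}=ps_b$. The two remaining terms in Theorem~\ref{thm:oracle} are at most $Cp\tau^2s_b^{1-2\alpha_b}=CSa_0^{2-q}$ and $Ca^2|A|_0\le CSa^{2-q}$.
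\end{proof}

For $b=\bb$ the bound is $C\rho^2(\tau)$, provided that $\beta\le1$ or $s\le K=\lfloor e^{L/4}\rfloor$.

In the regime $S\asymp p$, the restriction on $\langle u,\Sigma u\rangle$ can often be dropped at no cost. Take $b=\beta>1$. In the spirit of the Dantzig selector \cite{CT}, let $\bar\Sigma$ minimize $|A|_q$ among symmetric matrices with $Ae_i\in\mathcal C_i$ for all $i$. Set $\bar\Sigma=0$ if there is no such matrix.

\begin{thm}\label{thm:full}
Let $\beta>1$, $2q\alpha\le1$ and $pR^q\le S\le C_0pR^q$, and assume \eqref{eq:C}. For all $\Sigma\in\G_q(S,R)$ and $\psi\in\Hb$, with probability at least $1-\delta_n$,
\[
\|\bar\Sigma-\Sigma\|^2\le C\rho^2(\tau),
\]
where $C$ depends only on $\beta$ and $C_0$.
\end{thm}

\begin{proof}
We work on $\mathcal A$, where $\Sigma$ is feasible. The matrix $\Delta=\bar\Sigma-\Sigma$ satisfies $|\Delta|_q^q\le4S$ and
\begin{equation}\label{eq:row}
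|\langle\Delta e_i,v\rangle|\le k\lambda_k\qquad\text{if }k=|v|_0\le K\text{ and }\langle v,\Sigma v\rangle\le2Rk^{2/\beta}.
\end{equation}
In particular $|\Delta|_\infty\le\lambda_1$. Fix $2\le k\le K$, and join $i\ne j$ by an edge if $|\Delta_{ij}|>\lambda_k$. We claim that this graph has at most $(1+4C_0)pk$ edges.

Put
\[
\mu=\tfrac12Rk^{-2\alpha},\qquad\omega_j=\sum_{l\ne j}|\sigma_{jl}|\1_{\{|\sigma_{jl}|>\mu\}},\qquad d_j=k+\omega_j/\mu.
\]
For $\mu<x\le R$ we have $x/\mu\le(x/R)^q(R/\mu)^{q\vee1}\le4k(x/R)^q$, because $2\alpha(q\vee1)\le1$. Hence $\sum_jd_j\le(1+4C_0)pk$.

Suppose that there are more edges than $\sum_jd_j$. Repeatedly delete a vertex $j$ whose current degree is at most $d_j$. A non-empty graph remains, in which each vertex $j$ has degree greater than $d_j$. Let $i$ maximize $\omega_i$ in this graph, and let $d>d_i$ be its degree. For a uniformly chosen set $J$ of $k$ of its neighbours,
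\[
\E\sum_{j,l\in J,\ j\ne l}|\sigma_{jl}|\le k^2\mu+\frac{k^2}{d(d-1)}\,d\,\omega_i\le2k^2\mu=Rk^{2/\beta}.
\]
So for some $J$, the sign vector $v$ of $\Delta e_i$ on $J$ satisfies $\langle v,\Sigma v\rangle\le Rk+Rk^{2/\beta}\le2Rk^{2/\beta}$. But $\langle\Delta e_i,v\rangle>k\lambda_k$, which contradicts \eqref{eq:row}. This proves the claim.

Thus, for each $k\le K$, at most $Cpk$ entries of $\Delta$ exceed $\lambda_k$ in modulus. Let $k_0=\lfloor s\rfloor\wedge K$. Since $1\le s\le(C_0L^2)^2$ and $K=\lfloor e^{L/4}\rfloor$, we have $cs\le k_0\le s$. Splitting the entries at the level $\lambda_{k_0}$ gives
\[
\|\Delta\|^2\le Cp\Lambda(k_0)+4S\lambda_{k_0}^{2-q}\le C\rho^2(\tau).\qedhere
\]
\end{proof}

\section{Minimax optimality}\label{sec:minimax}

Our first lower bound holds on the smallest of the classes $\G_q^b$, and therefore on all of them. Put
\[
\tau_n=TR^{1-\beta/2}(\log n)^{-1+\beta/2},\qquad R_T=R\wedge T^{2/\beta}.
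\]

\begin{thm}\label{thm:low}
Let $\beta\in(0,2)$ and $q\in[0,2)$. Assume that $n\ge n_0(\beta)$, $p\ge(\log n)^7$, $S\ge2pR^q$ and $\tau_n\le R_T$. Then
\[
\inf_{\tilde\Sigma}\ \sup_{\Sigma\in\G_q^2(S,R),\ \psi\in\Hb}\P_{\Sigma,\psi}\Big(\|\tilde\Sigma-\Sigma\|^2\ge c\big(\rho^2(\tau_n)\wedge pR_T^2\big)\Big)\ge\frac17,
\]
where the infimum is over all estimators.
\end{thm}

The proof is in Section~\ref{sec:prooflow}. Some lower bound on $p$ is necessary: for $p=1$ and $q>0$ the rate is $\tau$, which is smaller than $\rho(\tau)$.

We call $r_n$ the \emph{minimax rate} on a class $\G$ if the following two statements hold on $\G\times\Hb$. Some estimator has error at most $Cr_n$ with probability tending to one, uniformly on the class. Every estimator has error at least $cr_n$ with worst-case probability bounded away from zero. In the next statement the constants may depend on all the fixed parameters.

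\begin{cor}\label{cor:main}
Fix $\beta\in(0,2)$, $q\in[0,2)$, $R,T>0$ and $\delta\in(0,1)$. Let $n\to\infty$ with $(\log n)^7\le p\le\exp(n^{1-\delta})$ and $S\ge2pR^q$, and write $\rho=\rho(\tau_n)$.
\begin{enumerate}
\item[(i)] If $\rho^2=O(p)$, then $\rho$ is the minimax rate on $\G_q^b(S,R)$ for every $b\in[\bb,2]$. In particular, for $\beta\le1$ the minimax rate on $\G_q(S,R)$ is $S^{1/2}\tau_n^{1-q/2}$.
\item[(ii)] Without any upper bound on $S$, the minimax rate on $\G_q^2(S,R)$ is $\rho\wedge\sqrt p$.
\item[(iii)] If $\beta>1$, $2q\alpha\le1$ and $S=O(p)$, then $\rho$ is the minimax rate on $\G_q(S,R)$.
\item[(iv)] Let $\beta>1$, and let $q>0$ or $S/p\to\infty$. Then $\hat\Sigma$ with $b=1$ has error $o(S^{1/2}\tau_n^{1-q/2})$ with probability tending to one, uniformly on $\G_q(S,R)\times\Hb$.
\end{enumerate}
\end{cor}

\begin{proof}
We have $\delta\log n-\log2\le L\le\log n$. So $\tau\asymp\tau_n$, and \eqref{eq:C} holds for large $n$. In (iii) we have $\rho^2/p\asymp\tau_n^{(2-q)/(1-q\alpha)}\to0$. Hence the lower bounds in (i)--(iii) all follow from Theorem~\ref{thm:low}.

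For (i), apply Corollary~\ref{cor:up} with $b=\bb$. If $\beta>1$, then $\rho^2=O(p)$ forces $s$ to be at most a power of $\log n$, while $K$ is at least a power of $n$. For (ii), use (i) if $\rho^2\le p$, and otherwise use the zero estimator, whose error is at most $R\sqrt p$. The upper bound in (iii) is Theorem~\ref{thm:full}. For (iv), apply Corollary~\ref{cor:up} with $b=1$. Here $\alpha_1=(\beta-1)^2/\beta>0$, and both $s_1$ and $K$ tend to infinity.
\end{proof}

The condition $2q\alpha\le1$ in (iii) holds for all $\beta$ when $q\le1$, and for all $q$ when $\beta\le4/3$.

For $q=0$ and $\beta\le1$, the restrictions on $p$ and on $\rho^2/p$ can be removed.

\begin{thm}\label{thm:zero}
Let $2p\le S\le p^2$. Define $\tau$ by \eqref{eq:par} with $\ell=\log(ep^2/S)$, and assume \eqref{eq:C}. If $\beta\le1$, then
\[
cS\tau^2\le\inf_{\tilde\Sigma}\ \sup_{\Sigma\in\G_0(S,R),\ \psi\in\Hb}\E_{\Sigma,\psi}\|\tilde\Sigma-\Sigma\|^2\le CS\tau^2.
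\]
If $\beta>1$, the same holds with $cp\tau^2$ on the left. In both cases the lower bound also holds in probability, with probability at least $1-2^{-1/4}$.
\end{thm}

\begin{proof}[Proof of the upper bound]
Estimate $\sigma_{ij}$ by $\hat\sigma_i(e_j)\1_{\{|\hat\sigma_i(e_j)|>50\tau\}}$, truncated to $[-R,R]$. Apply the proof of Theorem~\ref{thm:conc} to the two frequencies of the pair $(i,e_j)$ only. By \eqref{eq:hoef}, it gives $|\hat\sigma_i(e_j)-\sigma_{ij}|\le50\tau$ outside an event of probability at most
\[
8\exp(-\ell e^{L/2}/64)\le e^{-\ell}L^{-2}\le Sp^{-2}L^{-2}.
\]
Outside that event, the error is zero if $\sigma_{ij}=0$ and at most $100\tau$ otherwise. It never exceeds $2R$. So the risk is at most $10^4S\tau^2+4SR^2L^{-2}$, and $R/L\le\tau$.
\end{proof}

The lower bound is proved in Section~\ref{sec:proofzero}. In particular, for $S\asymp p$ and every $\beta$, the gap between $\log n$ and $\log(n/\log p)$ in \cite{BTT} closes in favour of the upper bound.

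\section{Discussion}\label{sec:disc}

\subsection{The consistency threshold}

In the setting of Corollary~\ref{cor:main} with $q=0$, the loss $p^{-1/2}\|\tilde\Sigma-\Sigma\|$ can tend to zero uniformly on $\G_0^{\bb}$ if and only if
\[
S/p=o\big((\log n)^{\beta\vee(2-\beta)}\big).
\]
The bound \eqref{eq:btt} gives only the exponent $2-\beta$. The admissible number of non-zero entries per row is thus smallest at $\beta=1$, the index of Cauchy noise. This lack of monotonicity is possible because $|u|_\beta^\beta$ decreases in $\beta$ for vectors with small coordinates.

\subsection{Row-wise sparsity}

The matrices used to prove Theorem~\ref{thm:low} satisfy $\max_i\sum_j|\sigma_{ij}|^q\le S/p$. So the lower bound, and parts (i)--(iii) of Corollary~\ref{cor:main}, remain true when this row-wise condition of \cite{BL} is added to the classes.

\subsection{What remains open}

For $\beta>1$ and the unrestricted class $\G_q$, we have matching bounds only in case (iii) of Corollary~\ref{cor:main}, and for $q=0$, $S\asymp p$ in Theorem~\ref{thm:zero}. Otherwise the minimax rate lies between the bound of Theorem~\ref{thm:low} and that of Corollary~\ref{cor:up} with $b=1$. The obstacle is that large eigenvalues of $\Sigma$ can make $\phi$ too small at the frequencies that we need.

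Beyond Theorem~\ref{thm:zero}, we have no matching bounds when $p<(\log n)^7$ or $\log p=n^{1-o(1)}$. Nor do we have them for $\rho^2\gg p$, except on $\G_q^2$. Our estimators use $\beta$, $R$ and $T$. For $\beta>1$, the sets $\mathcal C_i$ are defined by a number of linear constraints that is not polynomial in $p$.

\section{Proofs of the lower bounds}\label{sec:proofs}

\subsection{Randomized rounding}

Rounding a random vector to a lattice makes its characteristic function periodic, which limits its decay. We round with a band-limited kernel, so that the rounding is almost invisible once Gaussian noise is added. The mechanism is that of Widrow's quantization theorem; see \cite{WKL}.

Let $g=g_1*g_2$, where $g_1$ and $g_2$ are the probability densities proportional to $(\sin(3x/8)/x)^4$ and $(1+x^2)^{-2}$. Write $\hat g(w)=\int e^{iwx}g(x)\,dx$. The function $\hat g_1$ is positive on $(-3/2,3/2)$ and vanishes elsewhere, and $\hat g_2(w)=(1+|w|)e^{-|w|}$. As $g$ is even and has finite variance,
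\begin{equation}\label{eq:g1}
\hat g\ge0,\qquad \hat g(w)=0\ \text{ for }|w|\ge3/2,\qquad \hat g(w)\ge e^{-Cw^2}\ \text{ for }|w|\le1.
\end{equation}
We also have $|g_1(x+iy)|\le Ce^{3|y|/2}g_2(x)$, $g_2*g_2\le Cg_2$ and $g_2\le Cg$. Hence $g$ is entire and
\begin{equation}\label{eq:g2}
|g(x+iy)|\le Ce^{3|y|/2}g(x).
\end{equation}
Poisson's summation formula gives
\begin{equation}\label{eq:poisson}
\sum_{k\in\Z}\pi g(\pi k-x)e^{iw\pi k}=\sum_{l\in\Z}\hat g(w-2l)e^{i(w-2l)x},
\end{equation}
which equals $1$ at $w=0$. So we may define a random variable $[x]_1$ that takes the value $\pi k$ with probability $\pi g(\pi k-x)$. For $V>0$ put $[x]_V=[Vx]_1/V$. Vectors are rounded coordinatewise, with independent randomization.

For $u\in\R^N$, let $u'\in[-V,V]^N$ be congruent to $u$ modulo $2V\Z^N$. Then $|u_i'|\le|u_i|\wedge V$.

\begin{lem}\label{lem:round}
There is a numerical constant $C_g$ with the following properties.
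\begin{enumerate}
\item[(a)] If a random vector $G$ in $\R^N$ has a non-negative characteristic function $\chi$, then the characteristic function of $[G]_V$ at $u$ is real and at least $\chi(u')\exp(-C_g|u'|^2/V^2)$.
\item[(b)] Let $(W,G)$, $Z$ and $\zeta$ be independent, where $W,G\in\R^N$, $Z\sim\N(0,\sigma^2I_N)$, and $\zeta$ has i.i.d.\ coordinates with density $g$. Suppose that $\sigma V\ge1$ and $\eta:=C_ge^{-\sigma^2V^2/8}\le1$. Then the ratio of the densities of $W+Z+[G]_V$ and $W+Z+G+\zeta/V$ lies in $[(1-\eta)^N,(1+\eta)^N]$.
\end{enumerate}
\end{lem}

\begin{proof}
By scaling we may take $V=1$. By \eqref{eq:poisson}, the characteristic function in (a) is
\[
\sum_{l\in\Z^N}\chi(u-2l)\prod_i\hat g(u_i-2l_i).
\]
All terms are non-negative. Keep the one with $u-2l=u'$ and use \eqref{eq:g1}.

For (b), condition on $(W,G)$. It then suffices to compare $Z+[x]_1$ with $Z+x+\zeta$ for $N=1$ and fixed $x$. Let $f(z)=g(z-x)n_\sigma(y-z)$, where $n_\sigma$ is the density of $Z$. The two densities at $y$ are $\pi\sum_kf(\pi k)$ and $\int f$. By Poisson's formula their difference is
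\[
\sum_{l\ne0}\int f(z)e^{-2ilz}\,dz.
\]
In the $l$th term, move the contour to $\operatorname{Im}z=-\operatorname{sign}(l)\sigma^2/2$. There $|e^{-2ilz}|=e^{-|l|\sigma^2}$, and \eqref{eq:g2} gives $|f(z)|\le Ce^{3\sigma^2/4+\sigma^2/8}f(\operatorname{Re}z)$. So the $l$th term is at most $Ce^{-(|l|-7/8)\sigma^2}\int f$ in modulus. For $\sigma\ge1$ these bounds sum to at most $C_ge^{-\sigma^2/8}\int f$.
\end{proof}

\subsection{Hiding a matrix in a Gaussian mixture}

If $\Gamma\pm D\ge0$, then Gaussian noise with covariance $\Gamma\mp D$ cancels a perturbation $\pm D$ of $\Sigma$. The next lemma chooses $\Gamma$ at random, so that the characteristic function of the resulting mixture decays slowly.

\begin{lem}\label{lem:hide}
Let $D$ be a symmetric $N\times N$ matrix with zero diagonal and $\|D\|_\infty\le1$. There is a random matrix $\Gamma$ with $\Gamma\pm D\ge0$ almost surely such that, for all $u\in\R^N$,
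\[
-\log\E e^{-\langle u,\Gamma u\rangle}\le C\Big(|u|_\beta^\beta+\sum_{j:|u_j|>1}\sum_i|D_{ij}u_iu_j|\Big).
\]
\end{lem}

\begin{proof}
Let $t_1,\dots,t_N,w_1,\dots,w_N$ be independent. The $t_j$ are standard exponential, and $\P(w_j=2^z)=\frac354^{-|z|}$ for $z\in\Z$. Then $\E w_j=\E w_j^{-1}\le2$. Put
\[
d_j=\sum_iD_{ij}\1_{\{t_i<t_j\}}e_i,\qquad\Gamma=\sum_j\big(w_je_je_j^\top+w_j^{-1}d_jd_j^\top\big).
\]
Almost surely $D=\sum_j(e_jd_j^\top+d_je_j^\top)$. Hence
\[
\Gamma\pm D=\sum_j\big(w_j^{1/2}e_j\pm w_j^{-1/2}d_j\big)\big(w_j^{1/2}e_j\pm w_j^{-1/2}d_j\big)^\top\ge0.
\]

Fix $u$. Let $A=\{j:|u_j|>1\}$ and $r_j=\sum_i|D_{ij}u_i|$. For $j\in A$ put $x_j=|u_j|^{\beta-2}+r_j/|u_j|$, and let $w_j^*$ be the power of two in $[x_j,2x_j)$. Consider the event
\[
\mathcal E=\{t_j>|u_j|^\beta\text{ and }w_j=w_j^*\text{ for all }j\in A\}.
\]
By Jensen's inequality,
\[
-\log\E e^{-\langle u,\Gamma u\rangle}\le-\log\P(\mathcal E)+\E[\langle u,\Gamma u\rangle\mid\mathcal E].
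\]
For $j\in A$ we have $|\log x_j|\le(2/\beta)|u_j|^\beta+r_j|u_j|$. Therefore
\[
-\log\P(\mathcal E)\le\sum_{j\in A}\big(|u_j|^\beta+2+2|\log x_j|\big)\le C\sum_{j\in A}\big(|u_j|^\beta+r_j|u_j|\big).
\]

It remains to bound the terms $w_ju_j^2+w_j^{-1}\langle d_j,u\rangle^2$ of $\langle u,\Gamma u\rangle$. For $j\in A$, on $\mathcal E$, such a term is at most
\[
2x_ju_j^2+r_j^2/x_j\le2|u_j|^\beta+3r_j|u_j|.
\]
Given $\mathcal E$, all the variables remain independent, and those with $j\notin A$ keep their laws. For $j\notin A$ we thus have $\E[w_ju_j^2\mid\mathcal E]\le2|u_j|^\beta$.

Finally, let $u^{(t)}=(u_i\1_{\{t_i<t\}})_i$. Then $\langle d_j,u\rangle=(Du^{(t_j)})_j$. For fixed $t$, the variable $(Du^{(t)})_j$ does not involve $t_j$, because $D_{jj}=0$. Using $\|D\|_\infty\le1$, we obtain
\begin{align*}
\sum_{j\notin A}\E\big[w_j^{-1}\langle d_j,u\rangle^2\mid\mathcal E\big]
&\le2\int_0^\infty e^{-t}\,\E\big[|Du^{(t)}|^2\mid\mathcal E\big]\,dt
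\le2\sum_iu_i^2\int_0^\infty e^{-t}\,\P(t_i<t\mid\mathcal E)\,dt\\
&\le2\sum_{i\notin A}u_i^2+2\sum_{i\in A}u_i^2e^{-|u_i|^\beta}\le C|u|_\beta^\beta.\qedhere
\end{align*}
\end{proof}

We shall take for $D$ a multiple of the following signed adjacency matrix.

\begin{lem}\label{lem:graph}
Let $d,m\ge1$ be integers and $N=4md^3$. There is a symmetric matrix $E\in\{-1,0,1\}^{N\times N}$ with zero diagonal and at most $d$ non-zero entries in each row that has the following properties. First, $|E|_0\ge Nd/12$ and $\|E\|_\infty\le2\sqrt d$. Second, if $|u|_\infty\le V$ and at most $m$ coordinates of $u$ exceed $1$ in modulus, then
\begin{equation}\label{eq:forest}
\sum_{j:|u_j|>1}\sum_i|E_{ij}u_iu_j|\le6d^\alpha V^{2-\beta}|u|_\beta^\beta.
\end{equation}
\end{lem}

\begin{proof}
Take a random bipartite graph with two parts of size $N/2$, in which each edge is present independently with probability $\varpi=d/(2N)$. The probability that some set of $k\le2md$ vertices spans at least $2k$ edges is at most
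\[
\sum_{k\le2md}\Big(\frac{eN}k\Big)^k\Big(\frac{ek\varpi}8\Big)^{2k}=\sum_{k\le2md}\Big(\frac{e^3kd^2}{256N}\Big)^k\le\sum_{k\ge1}25^{-k}=\frac1{24}.
\]
Delete all edges that meet a vertex of degree greater than $d$. By Markov's inequality, an edge that is present survives with probability at least $1/2$. So the expected number of surviving edges is at least $Nd/16$, and their number never exceeds $Nd/2$. Since $1/16-1/48=1/24$, some outcome has at least $Nd/24$ surviving edges and no dense set of the above kind. Fix the resulting graph.

Marcus, Spielman and Srivastava \cite[Theorem 5.3]{MSS} proved that every graph has a signed adjacency matrix whose eigenvalues are at most the spectral radius of its universal cover. For maximal degree at most $d$, that radius is at most $2\sqrt d$. Let $E$ be such a signing of our graph. The graph is bipartite, so the spectrum of $E$ is symmetric and $\|E\|_\infty\le2\sqrt d$.

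For \eqref{eq:forest}, consider the graph induced on $\{j:|u_j|>1\}$ and its neighbours. It has at most $2md$ vertices, so each of its non-empty subgraphs has a vertex of degree at most $3$. Removing such vertices one at a time, we orient its edges so that all out-degrees are at most $3$. The left side of \eqref{eq:forest} is at most $2Q$, where
\[
Q=\sum_j|u_j|\sum_{i\to j}|u_i|.
\]
If $\beta\le1$, then $Q\le3V|u|_1\le3V^{2-\beta}|u|_\beta^\beta$. If $\beta>1$, two applications of H\"older's inequality give
\[
Q\le d^\alpha\sum_j|u_j|\Big(\sum_{i\to j}|u_i|^\beta\Big)^{1/\beta}\le3d^\alpha|u|_{1/\alpha}|u|_\beta.
\]
It remains to note that $|u|_{1/\alpha}\le V^{2-\beta}|u|_\beta^{\beta-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:low}}\label{sec:prooflow}

\paragraph{Step 1: The matrices.}
Let $m=\lceil\log(8n)\rceil$ and
\[
d=\Big\lfloor\Big(\frac S{2p\tau_n^q}\Big)^{1/(1-q\alpha)}\wedge\Big(\frac{R_T}{\tau_n}\Big)^{2/(1-2\alpha)}\Big\rfloor.
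\]
The assumptions give $d\ge1$. Since $1-2\alpha\le1-q\alpha$, we have
\begin{equation}\label{eq:d}
p\tau_n^2d^{1-2\alpha}\ge\tfrac14\big(\rho^2(\tau_n)\wedge pR_T^2\big).
\end{equation}
Put $z=T(R^{-1}\log n)^{\beta/2}$. Then $R/\tau_n=(\log n)/z$ and $T^{2/\beta}/\tau_n=z^{2/\beta-1}$, so $z\ge1$. Bounding the minimum of these two ratios by their geometric mean with weights $1-\beta/2$ and $\beta/2$ gives $R_T/\tau_n\le(\log n)^{1-\beta/2}$. Hence $d\le(\log n)^{\beta\vee(2-\beta)}$. For $n\ge n_0(\beta)$ it follows that
\[
N:=4md^3\le(\log n)^7\le p\wedge n.
\]

Take $E$ from Lemma~\ref{lem:graph}. Let $B=\lfloor p/N\rfloor$ and $a=c_0\tau_nd^{-\alpha}$, where $c_0\le1/8$ will be fixed in Step 2. For $\omega\in\{-1,1\}^B$ define
\[
\Sigma_\omega=\tfrac R2I_p+a\operatorname{diag}(\omega_1E,\dots,\omega_BE,0).
\]
We have
\begin{equation}\label{eq:aE}
\|aE\|_\infty\le2c_0\tau_nd^{1/2-\alpha}\le2c_0R_T\le R/4,
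\end{equation}
and $|\Sigma_\omega|_q^q\le pR^q+p\tau_n^qd^{1-q\alpha}\le S$. Thus $\Sigma_\omega\in\G_q^2(S,R)$.

\paragraph{Step 2: The noise.}
Let $C_*=7C+C_g$, with $C$ from Lemma~\ref{lem:hide}, and put
\[
\kappa=(T/C_*)^{1/\beta},\qquad V=\kappa\sqrt{C_1R^{-1}\log n},\qquad C_1=128\vee C_*^{2/\beta}.
\]
Then $V^\beta\ge z\ge1$ and $\kappa^2V^{\beta-2}=C_1^{\beta/2-1}\tau_n/C_*$. In view of \eqref{eq:aE}, we can choose $c_0$, depending only on $\beta$, so that $D=a\kappa^{-2}E$ satisfies
\[
\|D\|_\infty\le1,\qquad a\kappa^{-2}\le d^{-\alpha}V^{\beta-2}.
\]
Take $\Gamma$ from Lemma~\ref{lem:hide}. Given $\Gamma$, let $G_\pm\sim\N(0,\Gamma\mp D)$. Since $\Gamma\mp D\le2\Gamma$, the characteristic function of $G_\pm$ is real and at least $\E e^{-\langle u,\Gamma u\rangle}$.

Let $\nu\in\{0,1\}$ be an independent variable with $\P(\nu=0)=e^{-m}$. This is a contamination in the sense of Huber \cite{Hu}, too rare to be detected. Denote by $\psi_\pm$ the characteristic function of $\nu[G_\pm]_V$. By Lemma~\ref{lem:round}(a), it is at least $e^{-m}$ and at least the characteristic function of $[G_\pm]_V$. We claim that
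\begin{equation}\label{eq:class}
-\log\psi_\pm(u)\le C_*|u|_\beta^\beta\qquad\text{for all }u\in\R^N.
\end{equation}
If $|u|_\beta^\beta\ge m$, this follows from $\psi_\pm\ge e^{-m}$. Otherwise, fewer than $m$ coordinates of $u'$ exceed $1$ in modulus, and $|u'|_\infty\le V$. Lemmas~\ref{lem:round}(a), \ref{lem:hide} and \ref{lem:graph} then give
\[
-\log\psi_\pm(u)\le7C|u'|_\beta^\beta+C_g|u'|^2/V^2\le C_*|u|_\beta^\beta,
\]
where we used $V\ge1$. This proves \eqref{eq:class}.

Under hypothesis $\omega$, let the blocks of the noise be independent. The $l$th block is distributed as $\kappa\nu[G_{\omega_l}]_V$, and the remaining coordinates are zero. By \eqref{eq:class}, the characteristic function of this noise is at least $\exp(-T|u|_\beta^\beta)$. So it belongs to $\Hb$.

\paragraph{Step 3: Bounding the total variation distance.}
The blocks of an observation are independent. A block with sign $\pm$, divided by $\kappa$, has the law of $W_\pm+Z+\nu[G_\pm]_V$ with independent summands, where
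\[
Z\sim\N(0,\sigma^2I_N),\qquad W_\pm\sim\N(0,\sigma^2I_N\pm D),\qquad\sigma^2=R/(4\kappa^2).
\]
The second covariance matrix is positive semi-definite by \eqref{eq:aE}. Given $\Gamma$, the sum $W_\pm+G_\pm$ has the law $\N(0,\sigma^2I_N+\Gamma)$. Hence the density $f$ of $W_\pm+Z+G_\pm+\zeta/V$ does not depend on the sign.

By Lemma~\ref{lem:round}(b), the densities of both vectors $W_\pm+Z+[G_\pm]_V$ are at least $(1-\eta)^Nf$, where $\eta=C_gn^{-C_1/32}\le n^{-3}$. So if $\omega$ and $\omega'$ differ in one coordinate, the total variation distance between the two laws of the sample is at most
\[
n(e^{-m}+N\eta)\le1/8+1/n\le1/2.
\]

Given an estimator $\tilde\Sigma$, choose each $\hat\omega_l$ so that $\frac R2I_N+a\hat\omega_lE$ is closest to the $l$th diagonal block of $\tilde\Sigma$. Let $H$ be the Hamming distance between $\hat\omega$ and $\omega$. Then $\|\tilde\Sigma-\Sigma_\omega\|^2\ge a^2|E|_0H$. By Assouad's lemma \cite[Theorem 2.12]{Ts}, there is an $\omega$ with $\E H\ge B/4$. As $H\le B$, this implies $\P(H\ge B/8)\ge1/7$. On this event,
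\[
\|\tilde\Sigma-\Sigma_\omega\|^2\ge\frac{a^2NdB}{96}\ge\frac{c_0^2}{192}\,p\tau_n^2d^{1-2\alpha}.
\]
The theorem follows from \eqref{eq:d}.\qed

\subsection{Proof of the lower bound in Theorem~\ref{thm:zero}}\label{sec:proofzero}

\paragraph{Step 1: The hypotheses.}
Let $h=\lfloor S/(2p)\rfloor$ if $\beta\le1$, and $h=1$ if $\beta>1$. Put $k=\lfloor p/(2h)\rfloor\ge1$. Then $k\ge p/(4h)\ge p^2/(2S)$. Moreover $kh^2\ge S/16$ if $\beta\le1$, and $kh^2\ge p/4$ if $\beta>1$. Let $J$ be the $p\times2k$ matrix whose columns are the indicators of $2k$ disjoint sets of $h$ coordinates.

For a $k\times k$ signed permutation matrix $\vartheta$, put
\[
\Pi_\vartheta=\begin{pmatrix}0&\vartheta\\\vartheta^\top&0\end{pmatrix},\qquad\Sigma_\vartheta=J\big(\tfrac R2I_{2k}+a\Pi_\vartheta\big)J^\top+\tfrac R4I_p.
\]
Here $V=\sqrt{C_2}\,U$ for a large constant $C_2\ge1$, and $a=TV^{\beta-2}/4$. Thus $a=c\tau$ and $a\le R/4$. The matrix $\Sigma_\vartheta$ has at most $p+2kh(2h-1)\le2ph\le S$ non-zero entries. So it belongs to $\G_0(S,R)$.

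The noise is $J[G]_V$, where $G\sim\N(0,a(I_{2k}-\Pi_\vartheta))$. Let $\psi$ be its characteristic function and let $w=J^\top u$. Since $\beta\le1$ or $h=1$, we have $|w|_\beta^\beta\le|u|_\beta^\beta$. Lemma~\ref{lem:round}(a) gives
\[
-\log\psi(u)\le(a+C_gV^{-2})|w'|^2\le(T/4+C_gV^{-\beta})|w|_\beta^\beta\le T|u|_\beta^\beta
\]
for large $C_2$, because $TU^\beta\ge1$. So $\psi\in\Hb$.

\paragraph{Step 2: Bounding the $\chi^2$-divergence.}
An observation is the sum of $J\xi$ and an independent $\N(0,\frac R4I_p)$ vector. Here $\xi=X^0+[G]_V$, with $X^0\sim\N(0,\frac R2I_{2k}+a\Pi_\vartheta)$ independent of the noise. It therefore suffices to consider randomized estimators based on $n$ copies of $\xi$. Denote the law of these copies by $P_\vartheta$.

The vector $X^0+G$ has the law $\N(0,(R/2+a)I_{2k})$ for every $\vartheta$. Let $Q$ be the law of $n$ copies of $X^0+G+\zeta/V$. Its coordinates are independent, and it does not depend on $\vartheta$. Under $P_\vartheta$, each copy of $\xi$ consists of $k$ independent pairs of coordinates. Apply Lemma~\ref{lem:round}(b) to each pair, with $\sigma^2=R/4$. For large $C_2$, the likelihood ratio of a pair lies in $[1-3\eta,1+3\eta]$, where $\eta=C_ge^{-C_2L/32}\le1$. Hence
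\[
\int\Big(\frac{dP_\vartheta}{dQ}\Big)^2dQ\le\exp(9nk\eta^2).
\]
Let $j=\lceil k/2\rceil$ and $M=2^jj!\ge2$. Then $\log M\ge ck\log(ek)\ge ck\ell/2$. Since $n=\ell e^L$ and $L\ge1$, a large $C_2$ ensures $\exp(9nk\eta^2)\le M^{1/2}$.

\paragraph{Step 3: Conclusion.}
If $\vartheta$ and $\vartheta'$ have fewer than $j$ equal rows, they differ in more than $k/2$ rows. In that case $\|\Sigma_\vartheta-\Sigma_{\vartheta'}\|^2\ge2a^2kh^2=:4r^2$. The proportion of signed permutation matrices that share at least $j$ rows with a given one is at most
\[
\binom kj\frac{(k-j)!}{2^jk!}=\frac1M.
\]
So for every value of $\tilde\Sigma$, the inequality $\|\tilde\Sigma-\Sigma_\vartheta\|<r$ holds for a proportion at most $1/M$ of the $\vartheta$. Averaging over $\vartheta$ and applying the Cauchy--Schwarz inequality gives
\[
\operatorname*{ave}_\vartheta P_\vartheta\big(\|\tilde\Sigma-\Sigma_\vartheta\|<r\big)\le M^{-1/2}M^{1/4}\le2^{-1/4}.
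\]
Finally, $r^2\ge cS\tau^2$ if $\beta\le1$, and $r^2\ge cp\tau^2$ if $\beta>1$.\qed

\end{document}
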